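\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tail}{Tail}

\title[Krylov--Safonov estimates for sign-changing kernels]{Krylov--Safonov estimates without the maximum principle: sign-changing and logarithmic kernels}
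\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish a Harnack inequality with tail, a H\"older estimate and an Aleksandrov--Bakelman--Pucci estimate for nonlocal operators with measurable coefficients whose kernels change sign at every scale. The kernels are multiples of $a(x,y/|y|)|y|^{-d-2s}$, where $a$ is bounded and has arbitrary sign. Ellipticity is imposed only on the Fourier symbol. For every ellipticity ratio, the estimates hold uniformly for $s$ in a neighbourhood of $1$. They cover orders larger than two, and also the fractional logarithmic operators obtained by differentiating in $s$. Behind these results is a stability theorem for second order equations: the Krylov--Safonov estimate survives a small perturbation by a singular integral of the Hessian, although no $W^{2,d}$ estimate is available. Two counterexamples show that the restriction on $s$ is necessary and that the tail cannot carry its usual exponent.
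\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Problem setup and motivations}
Let $d\ge1$, and let $\Sp$ be the unit sphere of $\rd$ with its normalized measure $\mathrm d\omega$. We study the local regularity of solutions to
\begin{equation}\label{PDE}
\cL u:=L_su+\tau L_{s+\log}u=f\ \text{ in }B_1,\qquad f\in L^q(B_1),\quad d<q<\infty,
\end{equation}
where $s\in(0,2)$, $\tau\ge0$, and
\[
L_su(x):=\int_{\Sp}a(x,\omega)D^s_\omega u(x)\dd\omega,\qquad L_{s+\log}u:=\frac{\mathrm d}{\mathrm dt}L_tu\Big|_{t=s}.
\]
The derivative of order $2s$ in the direction $\omega$ is
\begin{equation}\label{Ds}
D^s_\omega u(x):=\partial_\omega^2u(x)+(2-2s)\int_0^\infty\frac{u(x+t\omega)+u(x-t\omega)-2u(x)-t^2\partial^2_\omega u(x)\mathbf 1_{\{t<1\}}}{t^{1+2s}}\dd t .
\end{equation}
It is homogeneous of degree $2s$ under dilations. Its symbol is $-c(s)|\omega\cdot\xi|^{2s}$, where $c$ is analytic and $c(1)=1$. For $s<1$ the two local terms in \eqref{Ds} cancel, which leaves the familiar expression
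\[
L_su(x)=\frac{2-2s}{|\partial B_1|}\int_{\rd}\big(u(x+y)+u(x-y)-2u(x)\big)\frac{a(x,y/|y|)}{|y|^{d+2s}}\dd y .
\]
The coefficient $a$ is real and measurable. Our only assumptions on it are
\begin{equation}\label{ell}
|a(x,\omega)|\le\Lambda,\qquad \int_{\Sp}a(x,\omega)|\omega\cdot\xi|^{2s}\dd\omega\ge\lambda|\xi|^{2s}\quad\text{for all }x\text{ and }\xi,
\end{equation}
with $0<\lambda\le\Lambda$. \emph{We do not assume that $a\ge0$.}

For constant $a$, the operator $L_{s+\log}$ is a linear combination of $(-\Delta)^s$ and the fractional logarithmic Laplacian $(-\Delta)^{s+\log}$, whose symbol is $|\xi|^{2s}\log|\xi|^2$. Biswas--Das--Sen \cite{BDS} proved a Harnack inequality with tails and a H\"older estimate for $(-\Delta)^{s+\log}$ and for its $p$-Laplace version, when $s$ lies below a threshold. Their kernel changes sign, but it is positive near the diagonal. Its negative part is therefore of lower order and can be placed in a tail. This structure disappears as $s\to1$. The region of positivity shrinks to the diagonal, and the limit $(-\Delta)^{1+\log}$ is a nonlocal operator with a negative kernel.

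Under \eqref{ell} the sign change is more severe. The negative part of the kernel is as singular as the positive part, and at every scale it may carry almost as much mass. The comparison principle fails in every ball, however small, and the sign of $\cL u$ at a minimum point of $u$ is unknown. The theory of Krylov--Safonov \cite{KS} and its nonlocal versions start from exactly this sign. Two questions arise.

\medskip
\begin{center}
\begin{minipage}{14cm}
\textbf{Question 1.} Can H\"older and Harnack estimates with measurable coefficients hold when the kernel changes sign at every scale?

\medskip
\textbf{Question 2.} Do such estimates persist for fractional logarithmic operators as $s\to1$, and beyond order two?
\end{minipage}
\end{center}
\medskip

\subsection{Main results}
Both questions have a positive answer near $s=1$, for every ellipticity ratio $\Lambda/\lambda$. For $0<\eps\le\frac14$, let $\mathscr L_\eps$ be the class of operators $\cL$ in \eqref{PDE} that satisfy \eqref{ell} and
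\[
|1-s|+\tau\le\eps .
\]
To the parameters of $\cL$ we attach the quantities
\[
\mu_\tau(y):=\frac{1+\tau\log(1+|y|)}{(1+|y|)^{d+2s}},\qquad \|u\|_*:=\int_{\rd}|u|\mu_\tau\dd y,\qquad \Tail(u):=\int_{\rd\setminus B_{1/2}}|u|\mu_\tau\dd y .
\]
A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda$ and $q$.

\begin{definition}[Solution]
A function $u:\rd\to\mathbb R$ is a solution to \eqref{PDE} if $u\in C^\infty(B_1)$, $\|u\|_*<\infty$, and $\cL u=f$ a.e.\ in $B_1$.
\end{definition}

Smoothness is only a qualitative assumption and enters none of the constants.

\begin{theorem}[Harnack inequality with tail]\label{thm:harnack}
Let $0<\beta<2-\frac dq$. There are $\eps_0,C>0$, depending only on $d,\lambda,\Lambda,q,\beta$, with the following property. If $\cL\in\mathscr L_{\eps_0}$ and $u$ is a solution to \eqref{PDE} with $u\ge0$ in $B_1$, then
\[
\sup_{B_r}u\le C\inf_{B_r}u+Cr^\beta\big(\Tail(u)+\|f\|_{L^q(B_1)}\big)\qquad\text{for all }0<r\le\tfrac12 .
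\]
\end{theorem}

\begin{theorem}[H\"older regularity]\label{thm:holder}
There are universal $\alpha,\eps_0,C>0$ such that, if $\cL\in\mathscr L_{\eps_0}$, every solution to \eqref{PDE} satisfies
\[
\|u\|_{C^\alpha(B_{1/2})}\le C\big(\|u\|_*+\|f\|_{L^q(B_1)}\big).
\]
\end{theorem}

\begin{theorem}[Aleksandrov--Bakelman--Pucci estimate]\label{thm:abp}
There are universal $\eps_0,C>0$ with the following property. Let $\cL\in\mathscr L_{\eps_0}$, and let $u$ be a solution to \eqref{PDE} such that $|u|$ is bounded in $\rd$ by some multiple of $\phi(x):=(1-|x|^2)_+^{1/2}$. Then
\[
|u|\le C\|f\|_{L^q(B_1)}\,\phi .
\]
\end{theorem}

\begin{remark}
(i) Let $b\in\mathbb R$. A dilation of $B_R$ onto $B_1$ turns $L_{s+\log}+bL_s$ into a multiple of an operator \eqref{PDE} with $\tau=(b+2\log\frac1R)^{-1}$. So the three theorems apply to $L_{s+\log}$ and to $(-\Delta)^{s+\log}$ in all balls of radius less than a universal constant, uniformly for $|1-s|\le\eps_0/2$.

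(ii) Some restriction on $s$ is necessary. For $d\ge2$ and every fixed $s\in(0,1)$, the H\"older estimate fails once $\Lambda/\lambda$ is large (Proposition \ref{ce2}).

(iii) For bounded $f$, every $\beta<2$ is allowed in Theorem \ref{thm:harnack}. The exponent $2s$ of \cite[Theorem 1.2]{BDS} is false in our setting, however close $s<1$ is to $1$. Even the strong maximum principle fails (Proposition \ref{ce1}).

(iv) The estimates also apply to fully nonlinear equations. Let $\cL_{jk}\in\mathscr L_{\eps_0}$ be countably many translation invariant operators with the same $s$ and $\tau$. Suppose that $u\in C^\infty(B_1)$ is globally Lipschitz and solves the Isaacs equation $\inf_j\sup_k\cL_{jk}u=0$ in $B_1$. A difference quotient $w$ of $u$ with small step satisfies $\inf_{j,k}\cL_{jk}w\le0\le\sup_{j,k}\cL_{jk}w$ in $B_{1/2}$. Since \eqref{ell} is a convex condition, $w$ solves there a linear equation of our class with arbitrarily small right hand side. Hence $[\nabla u]_{C^\alpha(B_{1/4})}\le C\|\nabla u\|_{L^\infty(\rd)}$. We do not treat the $p$-Laplace operators of \cite{BDS} with $p\ne2$.
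\end{remark}

These theorems follow from a result on second order equations. Let $\mathcal H$ be a separable Hilbert space and let $\gamma\in(0,1)$. A Fourier multiplier $T$ with $\mathcal H$-valued symbol $m$ is called \emph{$\gamma$-admissible} if
\begin{itemize}
\item[(T1)] $|m(\xi)|\le1+|\xi|^2$;
\item[(T2)] $|T\varphi(0)|\le r^{-2}\big(\sup|\varphi|+r^\gamma[\varphi]_{C^\gamma}\big)$ whenever $0<r\le1$ and $\varphi$ is smooth and supported in $\{r\le|y|\le4r\}$.
\end{itemize}
The basic example, up to a constant factor, is $Tv=\mathcal K(D^2v)$, where $\mathcal K$ is a Calder\'on--Zygmund operator with a smooth homogeneous kernel. Let $\cM^\pm$ be the Pucci operators with constants $\lambda,\Lambda$. We write $\cP(U)$ for the set of continuous viscosity solutions of $\cM^-(D^2v)\le0\le\cM^+(D^2v)$ in $U$.

\begin{theorem}[Stability of the Krylov--Safonov estimate]\label{thm:second}
There are universal $\gamma\in(0,\frac18)$ and $\eps_0,C>0$ with the following properties. Let $T$ be $\gamma$-admissible, let $A$ be a measurable field of symmetric matrices with $\lambda I\le A\le\Lambda I$, let $f\ge0$, and let $v\in C_c^\infty(B_3)$ satisfy
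\begin{equation}\label{second}
|A:D^2v|\le f+\eps|Tv|\quad\text{a.e.\ in }B_1 .
\end{equation}
\begin{itemize}
\item[(a)] If $\eps\le\eps_0$, then $\|v\|_{C^{4\gamma}(B_{1/2})}\le C\big(\|v\|_{C^\gamma(\rd)}+\|f\|_{L^q(B_1)}\big)$.
\item[(b)] Let $(T^i,A_i,f_i,v_i,\eps_i)$ be a sequence of such data. Suppose that $\eps_i\to0$, that $f_i\to0$ in $L^q(B_1)$, that $v_i$ is bounded in $C^\gamma(\rd)$, and that $v_i\to v$ uniformly in $B_1$. Then $v\in\cP(B_{1/4})$.
\end{itemize}
\end{theorem}

\subsection{Related works}
Differentiation of the fractional Laplacian in its order goes back to Chen--Weth \cite{CW}. Besides \cite{BDS}, we refer to \cite{BGHO} for the fractional logarithmic $p$-Laplacian, to \cite{CCH} for boundary regularity, and to \cite{BRSS} for the logarithmic Laplacian. The kernels in these papers are positive near the diagonal.

For nonlocal operators in nondivergence form with nonnegative kernels, H\"older and Harnack estimates were developed by Bass--Levin \cite{BL}, Silvestre \cite{Si} and Caffarelli--Silvestre \cite{CS}. The estimates of \cite{CS} are uniform as $s\to1$. Later work allows kernels that vanish on large sets \cite{KRS,SS} or have a more general scaling \cite{KL,Ki}. Guillen--Schwab \cite{GS} proved an estimate of Aleksandrov--Bakelman--Pucci type for nonnegative coefficients that are quadratic in $\omega$. Jiang--Xu \cite{JX} showed that integral estimates of this type fail for general nonhomogeneous kernels. De Silva--Savin \cite{DS} weakened the hypotheses of the Krylov--Safonov theorem to a comparison principle at large scales together with a weak Harnack inequality at one small scale. Neither property is given in our setting.

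Without a maximum principle, the standard route is to perturb an estimate of top order. This works for continuous coefficients and under the condition of Cordes \cite{Co}. It also works in divergence form, where Auscher \cite{Au} proved that the De Giorgi--Nash estimates are stable under small complex perturbations. We know of no earlier result in nondivergence form that allows measurable coefficients, an arbitrary ellipticity ratio and a sign change of top order.

\subsection{Strategy of the proof}
The heart of the paper is Theorem \ref{thm:second}. One cannot simply move $\eps|Tv|$ into $f$. That would require a $W^{2,d}$ estimate, and for $d\ge3$ the example of Safonov \cite{Sa} rules this out. We proceed as follows.

\smallskip
\textbf{$\bullet$ Only contact points matter.} The Aleksandrov--Bakelman--Pucci argument uses the equation only on the set $E$ where the graph has a supporting plane. So it is enough to bound $Tv$ in $L^d(E)$. Suppose that $v$ separates at most quadratically from its tangent planes at the points of $E$. Then, near $E$, it is close to a $C^{1,1}$ function, on which $T$ is bounded in $L^2$. This use of Whitney's extension theorem and of Marcinkiewicz integrals comes from Calder\'on--Zygmund \cite{CZ}; see also \cite[Chapter VIII]{St}.

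\smallskip
\textbf{$\bullet$ A stopping time controls the feedback.} Quadratic separation can fail at a contact point, because the large scales of $\eps Tv$ act as a source for the small scales. Thus the separation controls $Tv$, and $\eps Tv$ controls the separation. We prove a good-$\lambda$ inequality, in the spirit of \cite{CF}, which shows that each passage through this loop costs a small factor in measure.

\smallskip
\textbf{$\bullet$ Induction on the number of scales.} The separation estimate needs a form of Harnack's inequality, but only at scales smaller than $1$. We therefore keep $N$ scales of $T$ and argue by induction on $N$. The estimate on $E$ shows that limits as $\eps\to0$ lie in the exact Pucci class. A compactness argument in the style of Caffarelli \cite{Ca} then returns the induction hypothesis with the same constants.

\smallskip
\textbf{$\bullet$ Reduction to order two.} A multiplier of order $2s-2$ with a logarithmic factor transforms \eqref{PDE} into \eqref{second}. The idea of passing to a potential of order $2s-2$ is taken from \cite{GS}. There the transformed operator is local, while here a singular integral remains.

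\subsection{Outline}
Section \ref{sec:pre} fixes the notation and splits $T$ into scales. Section \ref{sec:meas} contains the harmonic analysis. Theorem \ref{thm:second} is proved in Section \ref{sec:contact}, Theorem \ref{thm:holder} in Section \ref{sec:holder}, and Theorems \ref{thm:harnack} and \ref{thm:abp} in Section \ref{sec:harnack}. The counterexamples occupy Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:pre}
\noindent\textbf{Notation:}
\begin{itemize}
\item[(i)] $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $tB$ is the concentric dilate of a ball $B$.
\item[(ii)] If $B$ has radius $r$, then $\|u\|_{\beta,B}:=\sup_B|u|+r^\beta[u]_{C^\beta(B)}$. This norm is invariant under dilations and increases with $B$. Moreover, $\|u\|_{\beta,B}\le2\|u\|_{\beta',B}$ for $\beta\le\beta'\le1$.
\item[(iii)] Unless stated otherwise, $C$ denotes a universal constant.
\end{itemize}

We use the classical theory in the following form; see \cite[Theorem 4.3 and Proposition 4.10]{CC} and \cite[Corollary 9.24]{GT}.

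\begin{theorem}[Krylov--Safonov]\label{KS}
There is a universal $\alpha_0\in(0,1)$ such that
\[
\|u\|_{\alpha_0,B_{3/4}}\le C\Big(\sup_{B_1}|u|+\|f\|_{L^d(B_1)}\Big)
\]
whenever $u\in C^2(B_1)$ and $|A:D^2u|\le f$ a.e., with $\lambda I\le A\le\Lambda I$. The same holds with $f=0$ for $u\in\cP(B_1)$. A nonnegative $u\in\cP(B_1)$ satisfies $\sup_{B_{1/2}}u\le C\inf_{B_{1/2}}u$.
\end{theorem}

Set $\gamma:=\alpha_0/8$. By Theorem \ref{KS}, we can fix a universal $\theta\in(0,\frac1{100})$ such that
\begin{equation}\label{theta}
u\in\cP(B_{1/4}),\quad |u|\le1,\quad u(0)=0\qquad\Longrightarrow\qquad\|u\|_{\gamma,B_{2\theta}}\le\tfrac18\theta^{4\gamma}.
\end{equation}
From now on, $r_j:=\theta^j$.

\begin{definition}
A \emph{scale family} is a sequence $(T_j)_{j\ge0}$ of linear operators from $C^\infty(\rd)$ to $\mathcal H$-valued functions that commute with translations, annihilate polynomials of degree at most two, and satisfy
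\begin{equation}\label{Tj}
|T_ju(x)|\le r_j^{-2}\|u\|_{\gamma,B_{r_j}(x)} .
\end{equation}
Its partial sums are $S_k:=\sum_{j<k}T_j$, with $S_0=0$.
\end{definition}

By mollification, $T_j$ and \eqref{Tj} extend to locally Lipschitz functions. Subtracting a Taylor polynomial gives
\begin{equation}\label{smooth}
|T_ju(x)|\le Cr_j\sup_{B_1(x)}|D^3u| .
\end{equation}
Applying \eqref{Tj} and \eqref{smooth} to $e^{i\xi\cdot x}$, we see that the symbol $m_j$ of $T_j$ satisfies
\begin{equation}\label{mj}
|m_j(\xi)|\le Cr_j^{-2}\min\big\{(r_j|\xi|)^3,(r_j|\xi|)^\gamma\big\},\qquad\text{and hence}\qquad\sum_j|m_j(\xi)|\le C|\xi|^2 .
\end{equation}
For every $k\ge0$, the operators
\begin{equation}\label{dil}
\widetilde T_j\varphi(y):=r_k^2\,T_{j+k}\big[\varphi(\cdot/r_k)\big](r_ky),\qquad j\ge0,
\end{equation}
form another scale family. If $\tilde u(y)=r_k^{-2}u(x+r_ky)$, then $\widetilde T_j\tilde u(y)=T_{j+k}u(x+r_ky)$.

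\begin{lemma}[Decomposition into scales]\label{decomp}
There is a universal $C_0$ such that, for every $\gamma$-admissible $T$, some scale family satisfies
\[
\Big|Tv-C_0\sum_{j\ge0}T_jv\Big|\le C\|v\|_{C^\gamma(\rd)}\ \text{ in }B_1,\qquad\text{for all }v\in C^\infty_c(B_3).
\]
\end{lemma}

\begin{proof}
Condition (T1) implies
\begin{equation}\label{bump}
|T\varphi(0)|\le Cr^{-2}\|\varphi(r\,\cdot)\|_{C^{d+3}}\qquad\text{for }\varphi\in C_c^\infty(B_r),\ r\le1 .
\end{equation}
Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $\chi_j=\chi(\cdot/r_j)$. Let $\Pi_j$ be the orthogonal projection of $L^2(B_{r_j})$ onto the polynomials of degree at most two. For smooth $\varphi$ define
\[
R_j\varphi:=T\big[\chi_j(\varphi-\Pi_j\varphi)\big](0).
\]
Then $R_j$ vanishes on these polynomials, and $R_j\varphi\to0$ by \eqref{bump} and Taylor's formula. Moreover,
\[
R_j\varphi-R_{j+1}\varphi=T\big[(\chi_j-\chi_{j+1})(\varphi-\Pi_j\varphi)\big](0)+T\big[\chi_{j+1}(\Pi_{j+1}\varphi-\Pi_j\varphi)\big](0).
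\]
We estimate the first term by (T2), after splitting it over a bounded number of annuli, and the second by \eqref{bump}. The result is $|R_j\varphi-R_{j+1}\varphi|\le C_0r_j^{-2}\|\varphi\|_{\gamma,B_{r_j}}$. Thus $T_ju(x):=C_0^{-1}(R_j-R_{j+1})[u(x+\cdot)]$ defines a scale family.

If $x\in B_1$, then $\varphi=v(x+\cdot)$ belongs to $C_c^\infty(B_4)$, and
\[
Tv(x)-C_0\sum_jT_jv(x)=T\varphi(0)-R_0\varphi=T\big[(1-\chi_0)\varphi\big](0)+T\big[\chi_0\Pi_0\varphi\big](0).
\]
These two terms are again bounded by (T2) and \eqref{bump}.
\end{proof}

\section{A measure estimate for truncated singular integrals}\label{sec:meas}
No equation is involved in this section. We show that the sums $S_ku$ are rarely large near points at which $u$ is affine up to a quadratic error.

\begin{proposition}\label{meas}
Let $(T_j)$ be a scale family, $u\in C^\infty(\rd)$, $X\subset B_2$ and $M>0$. Suppose that to each $x\in X$ there correspond an integer $k(x)\ge0$ and an affine function $\ell_x$ such that, with $\rho_x:=r_{k(x)}$ and $B^x:=B_{\rho_x}(x)$,
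\begin{itemize}
\item[(i)] $\|u-\ell_x\|_{4\gamma,B_\rho(x)}\le\rho^2$ for $\rho_x\le\rho\le8$;
\item[(ii)] $|S_{k(x)}u|\ge M$ on $B^x$.
\end{itemize}
Then $\big|\bigcup_{x\in X}B^x\big|\le CM^{-2}$.
\end{proposition}

\begin{proof}
By inner regularity and Vitali's covering lemma, we may assume that $X$ is finite and nonempty, and that the balls $B^x$ are disjoint.

\smallskip
\noindent\textbf{Step 1} (splitting of $u$). Let $x\ne x'$ be points of $X$ and let $\rho=|x-x'|$. Then $\max\{\rho_x,\rho_{x'}\}\le\rho\le4$, so (i) gives $|\ell_x-\ell_{x'}|\le5\rho^2$ on $B_\rho(x)$. Hence
\[
|\ell_x(x)-\ell_{x'}(x)|\le5|x-x'|^2,\qquad|\nabla\ell_x-\nabla\ell_{x'}|\le5|x-x'| .
\]
We subtract one of these affine functions from $u$ and from every $\ell_x$. Then all $\ell_x$ have bounded coefficients. Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St} and a cut-off provide a function $g$, supported in $B_4$, with $\|g\|_{C^{1,1}(\rd)}\le C$, whose first order Taylor polynomial at each $x\in X$ is $\ell_x$. The remainder $h:=u-g$ satisfies
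\begin{equation}\label{h}
\|h\|_{4\gamma,B_\rho(x)}\le C\rho^2\qquad\text{for }x\in X,\ \rho_x\le\rho\le8 .
\end{equation}
The function $\Theta(y):=\min_{x\in X}(|y-x|+\rho_x)$ is positive and $1$-Lipschitz. Fix a Lipschitz function $\zeta$ equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. With $J:=\max_Xk(x)$, set
\[
h_j:=\zeta(\Theta/r_j)\,h,\qquad G:=\sum_{j=0}^JT_j(g+h_j).
\]

\smallskip
\noindent\textbf{Step 2} ($\|G\|_{L^2(\rd)}\le C$). By \eqref{mj}, the contribution of $g$ is at most $C\|D^2g\|_{L^2}\le C$.

Suppose that $\Theta(y)<4r_j$, and let $x$ attain the minimum in $\Theta(y)$. Then $B_{\Theta(y)}(y)\subset B_{2\Theta(y)}(x)$ and $\rho_x\le2\Theta(y)\le8$. So \eqref{h} yields
\begin{equation}\label{hj}
\|h_j\|_{4\gamma,B_{\Theta(y)}(y)}\le C\Theta(y)^2 .
\end{equation}
Put $e_j:=\Theta^{2-4\gamma}\mathbf 1_{\{\Theta<4r_j\}}$. We claim that, for all $y,y'\in\rd$,
\begin{equation}\label{diff}
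|h_j(y)-h_j(y')|\le C\min\{|y-y'|,r_j\}^{4\gamma}\big(e_j(y)+e_j(y')\big).
\end{equation}
If $|y-y'|<\Theta<4r_j$ at one of the two points, this follows from the seminorm in \eqref{hj}. Otherwise, at each of the two points either $h_j=0$ or $\Theta\le\min\{|y-y'|,4r_j\}$, and we use the bound $|h_j|\le C\Theta^{4\gamma}e_j$.

The sum $\sum_j\min\{(r_j|\xi|)^{6-4\gamma},(r_j|\xi|)^{-2\gamma}\}$ is bounded uniformly in $\xi$. So Plancherel's theorem, \eqref{mj}, the Cauchy--Schwarz inequality in $j$ and \eqref{diff} give
\begin{align*}
\Big\|\sum_{j\le J}T_jh_j\Big\|_{L^2}^2
&\le C\sum_jr_j^{4\gamma-4}\int|\xi|^{4\gamma}|\widehat{h_j}|^2\dd\xi
= C\sum_jr_j^{4\gamma-4}\iint\frac{|h_j(y)-h_j(y')|^2}{|y-y'|^{d+4\gamma}}\dd y\dd y'\\
&\le C\int\sum_j\Big(\frac{\Theta}{r_j}\Big)^{4-8\gamma}\mathbf 1_{\{\Theta<4r_j\}}\dd y\le C\,|\{\Theta<4\}|\le C .
\end{align*}

\smallskip
\noindent\textbf{Step 3} (comparison of $G$ and $S_{k(x)}u$). Let $y\in\frac12B^x$. No other point of $X$ lies in $B^x$, so $\frac12\rho_x\le\Theta(y)\le\frac32\rho_x$. Consequently, on $B_{r_j}(y)$ we have $h_j=h$ if $j\le k(x)$, and $h_j=0$ if $j>k(x)$. Therefore
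\[
G=S_{k(x)}u+T_{k(x)}h+\sum_{j=k(x)}^JT_jg\qquad\text{on }\tfrac12B^x .
\]
The second term is bounded by $C$, by \eqref{h}. In the last sum we may replace $g$ by $\chi(g-\ell_x)$, where $\chi$ is a standard cut-off between $2B^x$ and $3B^x$. This function has Hessian bounded by $C$. So by \eqref{mj} the sum has norm at most $C|B^x|^{1/2}$ in $L^2(\frac12B^x)$. Now (ii) gives
\[
M^2|B^x|\le C\int_{B^x}|G|^2\dd y+C|B^x| .
\]
The balls are disjoint and lie in $B_3$. Summing over $x$ and using Step 2, we obtain $M^2\sum_x|B^x|\le C$.
\end{proof}

\section{Contact estimate and second order inequalities}\label{sec:contact}
In this section $f\ge0$ and $\|f\|:=(\fint_{B_1}f^q)^{1/q}$. For an integer $N\ge0$, let $\cS_N(\eps,f)$ be the set of all $u\in C^\infty(\rd)$ such that
\[
|A:D^2u|\le f+\eps|S_Nu|\quad\text{a.e.\ in }B_1
\]
for some measurable $A$ with $\lambda I\le A\le\Lambda I$, and some scale family with $T_j=0$ for $j\ge N$. These sets increase with $N$ and with $\eps$. The statement to be proved by induction is the following.

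\begin{definition}
Let $\eps,\delta\in(0,1)$. We say that $P(N,\eps,\delta)$ holds if, for every $f$ and every $u\in\cS_N(\eps,f)$ with $u(0)=0$, the inequality
\begin{equation}\label{P}
\|u\|_{\gamma,B_{2\theta}}\le\tfrac14\theta^\beta\big(\|u\|_{\gamma,B_2}+\delta^{-1}\|f\|\big)
\end{equation}
is true with $\beta=4\gamma$, and is also true with $\beta=2$ when $u\ge0$ in $B_1$. By convention, $P(-1,\eps,\delta)$ always holds.
\end{definition}

Let $N\ge1$ and $u\in\cS_N(\eps,f)$. For $x\in B_{3/4}$ and $k\ge1$, set
\[
F_k(x):=\Big(\fint_{B_{r_k}(x)}f^q\Big)^{1/q},\qquad\sigma_k(x):=\sup_{B_{r_k}(x)}|S_ku|,\qquad\sigma_0(x):=0 .
\]
Let $\ell$ be affine with $\ell(x)=u(x)$. We move the first $k$ scales to the right hand side and rescale the others by \eqref{dil}. This gives
\begin{equation}\label{resc}
r_k^{-2}(u-\ell)(x+r_k\,\cdot)\in\cS_{N-1}(\eps,\tilde f),\qquad\text{where }\|\tilde f\|\le F_k(x)+\eps\sigma_k(x).
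\end{equation}
Hence $P(N-1,\eps,\delta)$ implies
\begin{equation}\label{step}
\|u-\ell\|_{\gamma,B_{2r_{k+1}}(x)}\le\tfrac14\theta^\beta\Big(\|u-\ell\|_{\gamma,B_{2r_k}(x)}+\delta^{-1}r_k^2\big(F_k(x)+\eps\sigma_k(x)\big)\Big)
\end{equation}
with $\beta=4\gamma$, and with $\beta=2$ if $u\ge\ell$ in $B_{r_k}(x)$.

\begin{lemma}[Conditional H\"older estimate]\label{condH}
Suppose that $\eps\le\delta$ and that $P(N-1,\eps,\delta)$ holds. Then every $u\in\cS_N(\eps,f)$ satisfies
\[
\|u\|_{4\gamma,B_{3/4}}\le C\big(\|u\|_{\gamma,B_2}+\delta^{-1}\|f\|\big),
\]
with a universal constant $C$.
\end{lemma}

\begin{proof}
For $N=0$ this is Theorem \ref{KS}. Let $N\ge1$, and normalize the bracket to be $1$. Fix $x\in B_{3/4}$. Put $o_0:=1$ and
\[
o_k:=r_k^{-4\gamma}\|u-u(x)\|_{\gamma,B_{2r_k}(x)},\qquad k\ge1 .
\]
We have $F_k(x)\le\delta r_k^{-d/q}$. By \eqref{Tj},
\[
\sigma_k(x)\le\sum_{j<k}r_j^{4\gamma-2}o_j\le r_k^{4\gamma-2}\max_{j<k}o_j .
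\]
Since $4\gamma+d/q<2$, inequality \eqref{step} with $\ell\equiv u(x)$ gives $o_{k+1}\le\frac14(o_k+1+\max_{j<k}o_j)$. Thus $o_k\le\max\{1,o_1\}\le C$ for all $k$. As $x$ is arbitrary, the lemma follows.
\end{proof}

For smooth $u$, let $\ell_x$ be its first order Taylor polynomial at $x$. The \emph{contact set} of $u$ is the compact set
\[
E(u):=\big\{x\in\overline{B}_{1/4}:\ u\ge\ell_x\text{ in }B_{1/2}\big\}.
\]
The essential point in the next estimate is that the constants do not depend on $N$.

\begin{proposition}[Contact estimate]\label{contact}
For every $\delta\in(0,1)$ there are $\kappa(\delta)\in(0,\delta]$ and $K(\delta)\ge1$, depending only on $\delta$ and on universal quantities, with the following property. If $\eps\le\kappa(\delta)$ and $P(N-1,\eps,\delta)$ holds, then every $u\in\cS_N(\eps,f)$ satisfies, with its own scale family,
\[
\|S_Nu\|_{L^d(E(u))}\le K(\delta)\big(\|u\|_{\gamma,B_2}+\|f\|\big).
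\]
\end{proposition}

\begin{proof}
We may assume that $N\ge1$ and $\|u\|_{\gamma,B_2}+\|f\|=1$. Let $\kappa\le\delta$ be a number to be fixed, and let $\eps\le\kappa$. In this proof the constants may depend on $\delta$, but not on $\kappa$, $\eps$ or $N$. For $x\in E:=E(u)$, define
\[
\Phi_0(x):=1,\qquad\Phi_k(x):=1+\max_{1\le j\le k}\big(F_j(x)+\kappa\sigma_j(x)\big).
\]

\smallskip
\noindent\textbf{Step 1} (separation from the tangent plane). Let $x\in E$. Since $\ell_x\le1$ on $B_{1/4}(x)$ and $\ell_x(x)\ge-1$, the coefficients of $\ell_x$ are bounded. So the numbers
\[
n_k:=r_k^{-2}\|u-\ell_x\|_{\gamma,B_{2r_k}(x)}
\]
satisfy $n_1\le C$. Inequality \eqref{step} with $\beta=2$ gives $n_{k+1}\le\frac14(n_k+\delta^{-1}\Phi_k(x))$. Therefore $n_k\le C\Phi_k(x)$ for all $k\ge1$.

We apply Lemma \ref{condH} to the function in \eqref{resc}, and also to $u$ itself, and get
\[
\|u-\ell_x\|_{4\gamma,B_{3r_k/4}(x)}\le Cr_k^2\Phi_k(x)\quad(k\ge1),\qquad\|u-\ell_x\|_{4\gamma,B_{1/2}(x)}\le C .
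\]
For $r_k\le\rho\le\frac12$, use the smallest of the radii $\frac12,\frac34r_1,\dots,\frac34r_{k-1}$ that is at least $\rho$. It is comparable to $\rho$, so
\begin{equation}\label{sep}
\|u-\ell_x\|_{4\gamma,B_\rho(x)}\le C_1\Phi_{k-1}(x)\rho^2\qquad\text{for }k\ge1,\ r_k\le\rho\le\tfrac12 .
\end{equation}

Let $y,y'\in B_{r_k}(x)$ and $1\le j<k$. For $w=u-\ell_x$, interpolation gives
\[
\|w(y+\cdot)-w(y'+\cdot)\|_{\gamma,B_{r_j}}\le C(r_k/r_j)^{3\gamma}\|w\|_{4\gamma,B_{2r_j}(x)} .
\]
Together with \eqref{Tj} and \eqref{sep}, this shows that
\[
|T_ju(y)|\le C\Phi_{k-1}(x),\qquad|T_ju(y)-T_ju(y')|\le C(r_k/r_j)^{3\gamma}\Phi_{k-1}(x).
\]
Also $|T_0u|\le1$ in $B_1$. Hence, for all $k\ge1$ and $y,y'\in B_{r_k}(x)$,
\begin{equation}\label{osc}
|S_ku(y)-S_ku(y')|\le C_2\Phi_{k-1}(x),\qquad\sigma_k(x)\le\sigma_{k-1}(x)+C_2\Phi_{k-1}(x).
\end{equation}
We require that $16C_2\kappa\le1$.

\smallskip
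\noindent\textbf{Step 2} (stopping time). For $t\ge1$, let $E_t$ be the set of $x\in E$ such that $\Phi_k(x)>t$ for some $k$. Let $k_t(x)\ge1$ be the first such index, and define the open set
\[
U_t:=\bigcup_{x\in E_t}B_{r_{k_t(x)}}(x)\subset B_{1/2}.
\]
We claim that
\begin{equation}\label{good}
|U_{4t}|\le C_3\kappa^2|U_t|+Ct^{-q}.
\end{equation}
For $x\in E_{4t}$, write $k'=k'(x):=k_{4t}(x)$ and $B^x:=B_{r_{k'}}(x)$. Then $k'\ge k_t(x)$ and
\[
\Phi_{k'-1}(x)\le4t<1+F_{k'}(x)+\kappa\sigma_{k'}(x).
\]
By Vitali's lemma, the balls $B^x$ with $F_{k'}(x)>t/2$ cover a set of measure at most $Ct^{-q}$. Let $Y$ be the set of the remaining points of $E_{4t}$.

For $x\in Y$ we have $\kappa\sigma_{k'}(x)>\frac52t$. By the first inequality in \eqref{osc}, $\kappa|S_{k'}u|\ge\frac94t$ on all of $B^x$. If $1\le k\le k_t(x)$, then $\kappa\sigma_{k-1}(x)\le\Phi_{k-1}(x)\le t$. The second inequality in \eqref{osc} then gives $\kappa\sigma_k(x)\le\frac54t$. Consequently
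\begin{equation}\label{large}
|S_{k'(x)}u-S_ku|\ge t/\kappa\ \text{ on }B^x,\qquad\text{for }x\in Y,\ 1\le k\le k_t(x).
\end{equation}

From the balls $B_{r_{k_t(x)}}(x)$, $x\in Y$, select a maximal disjoint family, taking larger radii first. Denote the selected balls by $B_{r_{k_i}}(x_i)$. Each $x\in Y$ then belongs to one of the sets
\[
Y_i:=\{x\in Y:\ |x-x_i|<2r_{k_i},\ k_t(x)\ge k_i\}.
\]
For fixed $i$, apply Proposition \ref{meas} with the family \eqref{dil} for $k=k_i$, the set $r_{k_i}^{-1}(Y_i-x_i)$, the integers $k'(x)-k_i$, and the function
\[
(4C_1t)^{-1}r_{k_i}^{-2}\,u(x_i+r_{k_i}\,\cdot).
\]
Hypothesis (i) follows from \eqref{sep} with $k=k'(x)$, because $8r_{k_i}\le\frac12$. Hypothesis (ii) follows from \eqref{large} with $k=k_i$ and $M=(4C_1\kappa)^{-1}$. We obtain
\[
\Big|\bigcup_{x\in Y_i}B^x\Big|\le C\kappa^2|B_{r_{k_i}}(x_i)| .
\]
The selected balls are disjoint subsets of $U_t$. Summing over $i$ proves \eqref{good}.

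\smallskip
\noindent\textbf{Step 3} (conclusion). Fix $\kappa$ so that also $4^qC_3\kappa^2\le\frac12$. Iterating \eqref{good} gives $|U_{4^n}|\le C4^{-nq}$ for all $n\ge0$. If $x\in E$ and $\kappa|S_Nu(x)|>t\ge1$, then $\Phi_N(x)>t$, so $x\in U_t$. Since $q>d$, it follows that $\|\kappa S_Nu\|_{L^d(E)}\le C$.
\end{proof}

The contact estimate restores the maximum principle in the limit.

\begin{lemma}\label{limit}
Suppose that $\eps_i\le\kappa(\delta_i)$, that $\eps_iK(\delta_i)\to0$, and that $P(N_i-1,\eps_i,\delta_i)$ holds. Let $u_i\in\cS_{N_i}(\eps_i,f_i)$, with $\|u_i\|_{\gamma,B_2}$ bounded and $\|f_i\|\to0$. If $u_i\to u$ uniformly in $B_{3/4}$, then $u\in\cP(B_{1/4})$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under $u_i\mapsto-u_i$, so it suffices to prove $\cM^-(D^2u)\le0$. Suppose that this fails. Then there are $x_0\in B_{1/4}$ and a polynomial $\varphi$ such that $u-\varphi$ has a local minimum at $x_0$ and $\cM^-(D^2\varphi(x_0))>0$. After subtracting a large multiple of $|y-x_0|^4$ from $\varphi$, the point $x_0$ is the only minimum point of $u-\varphi$ in $\overline B_{1/2}$. Choose a ball $V\subset B_{1/4}$ centred at $x_0$ in which $\cM^-(D^2\varphi)\ge0$.

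Put $w_i:=u_i-\varphi$ and $E_i:=E(w_i)\cap V$. There is $b>0$ such that, for all large $i$ and all $p\in B_b$, the function $w_i(y)-p\cdot y$ attains its minimum over $\overline B_{1/2}$ in $V$. Thus $B_b\subset\nabla w_i(E_i)$.

By \eqref{smooth}, $|S_{N_i}\varphi|\le C_\varphi$ in $B_1$. Hence $w_i\in\cS_{N_i}(\eps_i,f_i+C_\varphi)$, with the same matrix field $A_i$ and the same scale family as $u_i$. On $E_i$ we have $D^2w_i\ge0$. Therefore, almost everywhere on $E_i$,
\[
\lambda\Delta w_i\le A_i:D^2w_i\le A_i:D^2u_i\le f_i+\eps_i|S_{N_i}w_i|+C_\varphi\eps_i .
\]
The area formula and Proposition \ref{contact} now give
\[
|B_b|^{1/d}\le\Big(\int_{E_i}\det D^2w_i\Big)^{1/d}\le\|\Delta w_i\|_{L^d(E_i)}\le C'\big(\|f_i\|+\eps_iK(\delta_i)\big),
\]
with $C'$ independent of $i$. The right hand side tends to zero, a contradiction.
\end{proof}

\begin{proposition}[Closing the induction]\label{close}
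There are universal $\delta_*\in(0,1)$ and $\eps_*\in(0,\kappa(\delta_*)]$ such that $P(N,\eps_*,\delta_*)$ holds for every $N$.
\end{proposition}

\begin{proof}
For $i\ge2$, let $\delta_i:=1/i$ and $\eps_i:=\min\{\kappa(\delta_i),(iK(\delta_i))^{-1}\}$. Suppose that none of these pairs works. Let $N_i\ge0$ be the \emph{smallest} integer for which $P(N_i,\eps_i,\delta_i)$ fails. Take $u_i\in\cS_{N_i}(\eps_i,f_i)$ that violates it, normalized so that
\[
u_i(0)=0,\qquad\|u_i\|_{\gamma,B_2}+i\|f_i\|=1 .
\]
By minimality, $P(N_i-1,\eps_i,\delta_i)$ holds. So Lemma \ref{condH} bounds $u_i$ in $C^{4\gamma}(B_{3/4})$, and a subsequence converges in $C^\gamma(B_{3/4})$ to some $u$. By Lemma \ref{limit}, $u\in\cP(B_{1/4})$.

In view of \eqref{theta}, inequality \eqref{P} with $\beta=4\gamma$ holds for $u_i$ when $i$ is large. So, for large $i$, we must have $u_i\ge0$ in $B_1$ and $\|u_i\|_{\gamma,B_{2\theta}}>\theta^2/4$. But then $u\ge0=u(0)$, and the classical Harnack inequality gives $u\equiv0$ in $B_{1/8}$. This contradicts the convergence in $C^\gamma$.
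\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:second}:}
Let $(T_j)$ be the family of Lemma \ref{decomp}. By \eqref{smooth}, the series $\sum_jT_jv$ converges uniformly. So \eqref{second} implies
\[
v\in\cS_N\big(C_0\eps,\ f+C\eps\|v\|_{C^\gamma(\rd)}\big)
\]
for some $N$, which may depend on $v$. Put $\eps_0:=\eps_*/C_0$. Then (a) follows from Proposition \ref{close} and Lemma \ref{condH}. The property $P(N,\eps_*,\delta_*)$ persists when $\eps_*$ is decreased. So (b) follows from Lemma \ref{limit} with $\delta_i=\delta_*$. \qed

\section{H\"older continuity}\label{sec:holder}
From now on we use Theorem \ref{thm:second}, its exponent $\gamma$ and the class $\cP$ with $\lambda/2$ in place of $\lambda$. Let $\cL\in\mathscr L_\eps$ with $\eps\le\gamma/8$. If $\eps$ is small, \eqref{ell} shows that
\[
A(x):=\int_\Sp a(x,\omega)\,\omega\otimes\omega\dd\omega\qquad\text{satisfies}\qquad\tfrac\lambda2I\le A(x)\le\Lambda I .
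\]
Write $D^{s,\tau}_\omega:=(1+\tau\partial_s)D^s_\omega$, so that $\cL=\int_\Sp a(x,\omega)D^{s,\tau}_\omega\dd\omega$. The operator $D_\omega^{s,\tau}$ is given by \eqref{Ds}, with $(2-2s)t^{-1-2s}$ replaced by
\begin{equation}\label{kernel}
k_\tau(t)=\frac{(2-2s)(1-2\tau\log t)-2\tau}{t^{1+2s}},\qquad|k_\tau(t)|\le4\eps\,\frac{1+\tau|\log t|}{t^{1+2s}} .
\end{equation}
Let $0<r\le1$ and $u_r:=u(x_0+r\,\cdot)$. Differentiating the homogeneity relation of $D^s_\omega$ in $s$, we find
\begin{equation}\label{scale}
D^{s,\tau}_\omega u(x_0+ry)=r^{-2s}\big(1+2\tau\log\tfrac1r\big)D^{s,\tau_r}_\omega u_r(y),\qquad\tau_r:=\frac{\tau}{1+2\tau\log\frac1r}\le\tau .
\end{equation}
So if $u$ solves \eqref{PDE} and $B_r(x_0)\subset B_1$, then $u_r$ solves an equation of the class $\mathscr L_\eps$. Its right hand side $f_r$ and its weighted norm satisfy
\begin{equation}\label{scale2}
\|f_r\|_{L^q(B_1)}\le r^{2s-d/q}\|f\|_{L^q(B_1)},\qquad\|u_r\|_*\le Cr^{-d}\|u\|_* .
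\end{equation}

With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, let $W$ be the Fourier multiplier with symbol
\[
w(\xi):=\langle\xi\rangle^{2s-2}\big(1+2\tau\log\langle\xi\rangle\big)=e^{\Psi(\log\langle\xi\rangle)},\qquad\Psi(t):=(2s-2)t+\log(1+2\tau t).
\]
On $[0,\infty)$ we have $|\Psi'|\le2\eps$ and $|\Psi^{(n)}|\le C_n\eps$ for $n\ge2$. Hence, for every multi-index $\nu$,
\[
|\partial^\nu(w^{\pm1}-1)|\le C_\nu\eps\langle\xi\rangle^{\gamma-|\nu|}.
\]
Standard facts on such symbols \cite[Chapter VI, \S\S4--5]{St2} give the following, with bounds independent of $s$ and $\tau$.
\begin{itemize}
\item[(W1)] $W-I$ maps $C^{2\gamma}(\rd)$ to $C^\gamma(\rd)$ with norm at most $C\eps$, and $W^{-1}$ maps $C^{4\gamma}(\rd)$ boundedly to $C^{3\gamma}(\rd)$.
\item[(W2)] Away from the origin, the kernels of $W^{\pm1}$ are smooth and decay rapidly together with all their derivatives.
\end{itemize}

\begin{lemma}[Reduction to order two]\label{adm}
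There is a universal $C_4$ such that the $L^2(\Sp)$-valued multiplier
\[
T\varphi:=(C_4\eps)^{-1}\big(D^{s,\tau}_\omega W^{-1}\varphi-\partial^2_\omega\varphi\big)_{\omega\in\Sp}
\]
is $\gamma$-admissible.
\end{lemma}

\begin{proof}
All bounds below are uniform in $\omega$. Put $z:=|\omega\cdot\xi|/\langle\xi\rangle\in[0,1]$. The symbol of $\partial^2_\omega-D^{s,\tau}_\omega W^{-1}$ equals
\[
\langle\xi\rangle^2\Big(c(s)z^{2s}-z^2+\tau z^{2s}\,\frac{c'(s)+2c(s)\log z}{1+2\tau\log\langle\xi\rangle}\Big).
\]
Since $c(1)=1$, it is bounded by $C\eps\langle\xi\rangle^2$. This gives (T1).

For (T2), let $0<r\le1$ and let $\varphi$ be supported in $\{r\le|y|\le4r\}$. Set $\psi:=\varphi(r\,\cdot)$ and normalize so that $\|\psi\|_{C^\gamma(\rd)}=1$. We have $\partial_\omega^2\varphi(0)=0$. By \eqref{scale},
\begin{equation}\label{T2scale}
D^{s,\tau}_\omega W^{-1}\varphi(0)=r^{-2}D^{s,\tau_r}_\omega\tilde\psi(0),
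\end{equation}
where $\tilde\psi$ is the image of $\psi$ under the multiplier
\[
b_r(\xi):=\frac{e^{\Psi(\log\frac1r)}}{w(\xi/r)}=\exp\Big[\Psi\big(\log\tfrac1r\big)-\Psi\big(\log\tfrac1r+\tfrac12\log(r^2+|\xi|^2)\big)\Big].
\]
The exponent is bounded in absolute value by $2\eps(1+|\log|\xi||)$. Its derivatives of order $n\ge1$ are bounded by $C_n\eps|\xi|^{-n}$. As $\eps\le\gamma/8$, we get, uniformly in $r$,
\[
|\partial^\nu(b_r-1)|\le C_\nu\eps|\xi|^{-|\nu|}\big(|\xi|^{\gamma/2}+|\xi|^{-\gamma/2}\big).
\]
A dyadic partition of unity in $\xi$ therefore gives $\tilde\psi=\psi+\sum_{i\in\mathbb Z}K_i*\psi$, where $\int K_i=0$ and
\[
|D^nK_i(y)|\le C\eps\,2^{|i|\gamma/2}\,2^{i(d+n)}(1+2^i|y|)^{-d-6},\qquad0\le n\le4 .
\]
It follows that $\|K_i*\psi\|_{L^\infty}\le C\eps2^{-|i|\gamma/2}$. Here we use $\int K_i=0$ and $\psi\in C^\gamma$ for $i\ge0$, and $\|\psi\|_{L^1}\le C$ for $i<0$. Since $\psi$ vanishes in $B_1$, the same bound holds for $\|K_i*\psi\|_{C^4(B_{1/2})}$. Thus
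\[
\|\tilde\psi\|_{L^\infty(\rd)}\le C,\qquad\|\tilde\psi\|_{C^4(B_{1/2})}\le C\eps .
\]
By \eqref{kernel},
\[
|D^{s,\tau_r}_\omega\tilde\psi(0)|\le C\eps+C\int_0^\infty\min\{t^4,1\}|k_{\tau_r}(t)|\dd t\le C\eps .
\]
Together with \eqref{T2scale}, this gives (T2).
\end{proof}

\begin{lemma}[Localization]\label{loc}
Let $u\in C^\infty(\overline B_3)$ be a solution to \eqref{PDE}, and put $\cN:=\|u\|_{2\gamma,B_3}+\|u\|_*$. There is $v\in C_c^\infty(B_3)$ such that
\begin{gather}
|A:D^2v|\le|f|+C\eps\cN+C\eps|Tv|\quad\text{a.e.\ in }B_1,\label{v1}\\
\|v\|_{C^\gamma(\rd)}\le C\cN,\qquad\sup_{B_1}|v-u|\le C\eps\cN,\label{v2}\\
\|u\|_{3\gamma,B_{1/4}}\le C\big(\|v\|_{4\gamma,B_{1/2}}+\cN\big).\label{v3}
\end{gather}
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(B_{5/2})$ equal to $1$ on $B_2$, and $\zeta\in C^\infty_c(B_3)$ equal to $1$ on $B_{11/4}$. Put $V:=W(\eta u)$ and $v:=\zeta V$. Then \eqref{v2} follows from (W1).

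By \eqref{kernel}, $|\cL((1-\eta)u)|\le C\eps\|u\|_*$ in $B_1$. The definition of $T$ gives
\[
|\cL(\eta u)-A:D^2V|\le C_4\Lambda\eps|TV| .
\]
By (W2), each Schwartz seminorm of $V-v$ is bounded by a multiple of $\cN$. So $|T(V-v)|\le C\cN$ by (T1). Since $v=V$ in $B_1$, this proves \eqref{v1}.

Finally, take $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{3/8}$, and write $\eta u=W^{-1}(\chi v)+W^{-1}((1-\chi)V)$. In $B_{1/4}$ we estimate the first term by (W1) and the second by (W2). This gives \eqref{v3}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:holder}:}
Let $\alpha:=3\gamma$ and $Y:=\|u\|_*+\|f\|_{L^q(B_1)}$. Suppose that $B_{3\rho}(x)\Subset B_1$. For small $\eps_0$, we can apply Lemma \ref{loc} and Theorem \ref{thm:second}(a) to $u(x+\rho\,\cdot)$. By \eqref{scale2},
\[
\|u\|_{\alpha,B_{\rho/4}(x)}\le C\|u\|_{2\gamma,B_{3\rho}(x)}+C\rho^{-d}Y .
\]
For every $\nu>0$ we have the interpolation inequality $\|u\|_{2\gamma,B}\le\nu\|u\|_{\alpha,B}+C_\nu\fint_B|u|$. Hence
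\begin{equation}\label{absorb}
\|u\|_{\alpha,B_{\rho/4}(x)}\le C\nu\|u\|_{\alpha,B_{3\rho}(x)}+C_\nu\rho^{-d}Y .
\end{equation}
For $R<1$, the quantity
\[
Q:=\sup\big\{\rho^d\|u\|_{\alpha,B_\rho(x)}:\ B_{2\rho}(x)\subset B_R\big\}
\]
is finite. Given a ball $B_\rho(x)$ in this supremum, apply \eqref{absorb} with radius $\rho/6$ at every $x'\in B_\rho(x)$. The balls $B_{\rho/2}(x')$ again appear in the supremum, and $\|u\|_{\alpha,B_\rho(x)}\le C\sup_{x'}\|u\|_{\alpha,B_{\rho/24}(x')}$. We obtain $Q\le C\nu Q+C_\nu Y$. Choosing $\nu$ small, we conclude that
\begin{equation}\label{interior}
\|u\|_{\alpha,B_\rho(x)}\le C\rho^{-d}Y\qquad\text{whenever }B_{2\rho}(x)\Subset B_1 .
\end{equation}
The theorem follows by covering $B_{1/2}$. \qed

\section{Harnack and Aleksandrov--Bakelman--Pucci inequalities}\label{sec:harnack}
Both inequalities rest on the following compactness property.

\begin{proposition}\label{compact}
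Let $\cL_i\in\mathscr L_{\eps_i}$ with $\eps_i\to0$, and let $u_i$ be solutions to $\cL_iu_i=f_i$ in $B_1$. Suppose that $\|u_i\|_*$ is bounded and that $f_i\to0$ in $L^q(B_1)$. Then a subsequence converges locally uniformly in $B_1$ to a function $u\in\cP(B_1)$.
\end{proposition}

\begin{proof}
Convergence of a subsequence follows from \eqref{interior}. Let $B_{3\rho}(x)\Subset B_1$, and apply Lemma \ref{loc} to $u_i(x+\rho\,\cdot)$. The corresponding numbers $\cN_i$ are bounded, by \eqref{interior} and \eqref{scale2}. By \eqref{v2}, the functions $v_i$ are bounded in $C^\gamma(\rd)$ and converge to $u(x+\rho\,\cdot)$ uniformly in $B_1$. By \eqref{v1} and Theorem \ref{thm:second}(b), $u\in\cP(B_{\rho/4}(x))$. Membership in $\cP$ is a local property, so $u\in\cP(B_1)$.
\end{proof}

\begin{lemma}\label{unit}
There is a universal $H$ with the following property. For every $\nu>0$ there are $\eps_\nu,C_\nu>0$ such that, if $\cL\in\mathscr L_{\eps_\nu}$ and $u$ is a solution to \eqref{PDE} with $u\ge0$ in $B_1$, then
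\[
\sup_{B_{1/2}}u\le H\inf_{B_{1/2}}u+\nu\Tail(u)+C_\nu\|f\|_{L^q(B_1)} .
\]
\end{lemma}

\begin{proof}
Let $H$ be twice the Harnack constant of Theorem \ref{KS}. If the claim fails for some $\nu$, there are $\cL_i\in\mathscr L_{1/i}$ and solutions $u_i$, nonnegative in $B_1$, with
\[
1=\sup_{B_{1/2}}u_i>H\inf_{B_{1/2}}u_i+\nu\Tail(u_i)+i\|f_i\|_{L^q(B_1)} .
\]
Then $\|u_i\|_*\le C+1/\nu$. Proposition \ref{compact} yields a nonnegative $u\in\cP(B_1)$ with $\sup_{B_{1/2}}u=1$ and $\inf_{B_{1/2}}u\le1/H$. This contradicts Theorem \ref{KS}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:harnack}:}
Put $\beta':=(2+\beta)/2$. Take $\eps_0$ so small that $2s-d/q\ge\beta$ and $2s-\tau\ge\beta'$. Let
\[
M(r):=\sup_{B_{\min\{r,1/2\}}}u,\qquad Y:=\Tail(u)+\|f\|_{L^q(B_1)} .
\]
For $r\le\frac12$, we estimate the tail of $u(R\,\cdot)$, where $R=2r$. Its weight satisfies $\mu_{\tau_R}(y)\le(1+|y|)^{-d-\beta'}$. Since $\tau_R\log\frac1R\le\frac12$, it also satisfies $\mu_{\tau_R}(z/R)\le CR^{d+2s}\mu_\tau(z)$ for $|z|\ge\frac12$. We use the first bound where $|Ry|<\frac12$ and the second elsewhere, and get
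\[
\Tail\big(u(R\,\cdot)\big)\le C\sum_{k\ge1}2^{-k\beta'}M(2^kr)+Cr^{2s}\Tail(u).
\]
If $\eps_0\le\eps_\nu$, then Lemma \ref{unit} and \eqref{scale2} give, with a new constant $C_\nu$,
\begin{equation}\label{rec}
M(r)\le H\inf_{B_r}u+C\nu\sum_{k\ge1}2^{-k\beta'}M(2^kr)+C_\nu r^\beta Y,\qquad0<r\le\tfrac12 .
\end{equation}
Fix $\rho\le\frac12$ and a number $I>\inf_{B_\rho}u$. The quantity
\[
Z:=\sup_{r\ge\rho}\frac{M(r)}{I+r^\beta Y}=\sup_{\rho\le r\le1/2}\frac{M(r)}{I+r^\beta Y}
\]
is finite. For $\rho\le r\le\frac12$ we have $\inf_{B_r}u\le I$ and $M(2^kr)\le2^{k\beta}Z(I+r^\beta Y)$. Since $\beta<\beta'$, inequality \eqref{rec} implies
\[
Z\le H+C(\beta)\nu Z+C_\nu .
\]
Choose $\nu$ with $C(\beta)\nu=\frac12$. Then $M(\rho)\le2(H+C_\nu)(I+\rho^\beta Y)$, and we let $I$ decrease to $\inf_{B_\rho}u$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:abp}:}
If the theorem fails, there are $\cL_i\in\mathscr L_{1/i}$ and solutions $u_i$, vanishing outside $B_1$, with $\sup_{B_1}|u_i|/\phi=1$ and $f_i\to0$ in $L^q(B_1)$. After changing signs and passing to a subsequence, there are points $x_i\in B_1$ with $u_i(x_i)/\phi(x_i)\to1$ and $x_i\to\bar x\in\overline B_1$.

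Put $\rho_i:=1-|x_i|$ and $U_i(y):=u_i(x_i+\rho_iy)/\phi(x_i)$. Then
\[
|U_i(y)|\le\Big(1-\frac{2x_i\cdot y+\rho_i|y|^2}{1+|x_i|}\Big)_+^{1/2}\le(1+2|y|)^{1/2},
\]
so $\|U_i\|_*$ is bounded. We have $\phi(x_i)\ge\rho_i^{1/2}$ and $2s_i-d/q\ge\frac12$. So, by \eqref{scale2}, the right hand sides of the equations for $U_i$ tend to zero in $L^q(B_1)$. By Proposition \ref{compact}, a subsequence converges to some $U\in\cP(B_1)$ with $U(0)=1$ and
\[
U(y)\le(1-p\cdot y-b|y|^2)_+^{1/2},\qquad p:=\frac{2\bar x}{1+|\bar x|},\quad b:=\frac{1-|\bar x|}{1+|\bar x|}.
\]
The function on the right is smooth near $0$ and touches $U$ from above there. Its Hessian at $0$ is $-bI-\frac14p\otimes p$, which is negative semidefinite and nonzero. This contradicts $\cM^+(D^2U)\ge0$. \qed

\section{Two counterexamples}\label{sec:counter}
Throughout this section $d\ge2$, $s<1$ and $\tau=0$. The first example shows that the operators covered by our theorems do violate the maximum principle.

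\begin{proposition}\label{ce1}
There are $\lambda$, $\Lambda$ and $s_1\in(\frac12,1)$, depending only on $d$, with the following property. For every $s\in(s_1,1)$ there exist a coefficient $a$ satisfying \eqref{ell}, an exponent $\beta<2s$, and a nonzero $u\in C^\infty(\rd)$ such that
\[
L_su=0\ \text{ in }\rd,\qquad0\le u(x)\le3|x|^\beta,\qquad u=0\ \text{ in }B_1 .
\]
In particular, Theorem \ref{thm:harnack} is false with $r^{2s}$ in place of $r^\beta$, even for $f=0$.
\end{proposition}

\begin{proof}
Let $Y$ be a real spherical harmonic of degree four with $\max|Y|=1$. Put
\[
g:=2+Y,\qquad a^1:=1,\qquad a^2:=1-\frac{4Y}{\int_\Sp Y^2\dd\omega}.
\]
Then $\int_\Sp a^1g=2$ and $\int_\Sp a^2g=-2$. Since $Y$ is orthogonal to polynomials of degree at most two, $\int_\Sp a^j\,\omega\otimes\omega=I/d$ for $j=1,2$. So, for $s$ close to $1$, both coefficients satisfy \eqref{ell} with $\lambda=1/(2d)$ and some $\Lambda=\Lambda(d)$. Fix such an $s$.

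Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $1<\beta<2s$, set
\[
u(x):=\chi(|x|)\,|x|^\beta g(x/|x|).
\]
Write $R=1+|x|$. For $t\le4R$, the second difference $u(x+t\omega)+u(x-t\omega)-2u(x)$ is $O(t^2R^{\beta-2})$. For $t\ge4R$ it equals $2t^\beta g(\omega)+O(Rt^{\beta-1})$, because $g$ is even. Integration in $t$ gives
\[
D^s_\omega u(x)=(2-2s)R^{\beta-2s}\Big(\frac{2g(\omega)}{2s-\beta}+O(1)\Big),
\]
where the error is bounded uniformly in $x$, $\omega$ and $\beta$. Thus, for $\beta$ close to $2s$,
\[
\int_\Sp a^1D^s_\omega u(x)\dd\omega>0>\int_\Sp a^2D_\omega^su(x)\dd\omega\qquad\text{for all }x\in\rd .
\]
A convex combination $a(x,\cdot)$ of $a^1$ and $a^2$, continuous in $x$, therefore gives $L_su=0$.

For $0<r\le\frac12$, the solutions $r^\beta u(3x/r)$ have uniformly bounded tails. On $B_r$ their infimum is $0$ and their supremum is at least $r^\beta$. Since $\beta<2s$, letting $r\to0$ proves the last assertion.
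\end{proof}

The second example shows that $\eps_0$ must depend on the ellipticity ratio.

\begin{proposition}\label{ce2}
For every $s\in(0,1)$ there are $\lambda,\Lambda$, a coefficient $a$ satisfying \eqref{ell}, and a nonconstant smooth periodic function $u$ with $L_su=0$ in $\rd$. Consequently, for these $s,\lambda,\Lambda$, solutions bounded by $1$ admit no common modulus of continuity in $B_{1/2}$.
\end{proposition}

\begin{proof}
Let $h$ be a smooth $2\pi$-periodic function with mean zero that is positive outside $(-\frac12,\frac12)+2\pi\mathbb Z$. For all $t,t'$, at least one of $h(t)$, $h(t')$ and $h(t+t'+\pi)$ is positive. Let $h_1,\dots,h_6$ be the functions
\[
h(x_1),\quad h(x_2),\quad h(x_1+x_2+\pi),\quad-h(x_1+2x_2),\quad-h(x_1+3x_2),\quad-h(2x_1+5x_2+\pi).
\]
Then $H_\pm:=\sum_k(h_k)_\pm$ are bounded above and below by positive constants. Put $b_k:=H_-$ where $h_k>0$, and $b_k:=H_+$ elsewhere. Then $\sum_kb_kh_k\equiv0$.

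The frequencies of $h_k$ lie on a line through the origin, and the six lines are distinct. Take a smooth, even, nonnegative partition of unity $(\chi_k)$ on $\Sp$, with $\chi_k=1$ at the two points of the $k$-th line. Away from the origin, the inverse Fourier transform of $|\xi|^{2s}\chi_k(\xi/|\xi|)$ is smooth, real, even and homogeneous of degree $-d-2s$. So there is a smooth even $a_k$ such that the multiplier $\int_\Sp a_k(\omega)|\omega\cdot\xi|^{2s}\dd\omega$ has the same kernel away from the origin. The two symbols differ by an even polynomial that is homogeneous of degree $2s\in(0,2)$. Hence they coincide.

It follows that $a(x,\omega):=\sum_kb_k(x)a_k(\omega)$ satisfies \eqref{ell} with $\lambda=\min_k\inf b_k$ and some $\Lambda$. Define $u:=(-\Delta)^{-s}\sum_kh_k$ by Fourier series. It is nonconstant, and
\[
L_su=-c(s)\sum_kb_kh_k=0 .
\]
The functions $u(nx)$, $n\in\mathbb N$, solve equations with the same $s,\lambda,\Lambda$. They are uniformly bounded but not equicontinuous in $B_{1/2}$.
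\end{proof}

\end{document}
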